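\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,yhmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\w}[1]{\wideparen{#1}}
\newcommand{\Bc}{\widehat{\mathcal{B}}c_K}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
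\newcommand{\Lt}{\otimes^{\mathbb{L}}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\RHom}{\mathrm{R}\underline{\mathrm{Hom}}}
\newcommand{\RsHom}{\mathrm{R}\mathcal{H}om}

\begin{document}

\title[Stability theorems for $\w{\D}$-modules]{A short proof of the stability theorems for $\w{\D}$-modules on rigid analytic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of Bode's theorem that $\C$-complexes of $\w{\D}$-modules form a triangulated category, satisfy Kashiwara's equivalence, and are preserved by smooth inverse image, projective direct image and duality. The main tool is a finite Koszul resolution of the diagonal. The proof needs neither the theory of relative nuclearity nor the earlier theorems on these operations for coadmissible modules. It works without a discreteness assumption on the ground field, and for all proper direct images.
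\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Much of the usefulness of $\D$-modules on smooth complex varieties comes from four basic results: Kashiwara's equivalence, and the preservation of coherence by smooth inverse images, by proper direct images and by duality (see \cite{Hotta}).

We study their analogues over a complete nonarchimedean field $K$ of mixed characteristic $(0,p)$. In this setting, coherent $\D$-modules are replaced by the coadmissible $\w{\D}$-modules of Ardakov--Wadsley \cite{DcapOne}. Bode \cite{SixOp} placed these in the unbounded derived category $\rD(\w{\D}_X)$ of $\w{\D}_X$-modules with values in $LH(\Bc)$, the left heart of the category of complete bornological spaces. He then singled out a subcategory $\rD_\C(\w{\D}_X)$ of \emph{$\C$-complexes} and proved the four results for it.

We reprove the three theorems of the introduction of \cite{SixOp}, keeping their numbering. The first two set up the theory, and the third is the main result. No statement proved in \cite{SixOp} is used.

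\begin{thm}\label{A}
Let $X$ be a smooth rigid analytic $K$-variety. The $\w{\D}_X$-modules in $\mathrm{Shv}(X,LH(\Bc))$ form a Grothendieck abelian category with enough flat objects. The operations $\widetilde{\otimes}^{\mathbb{L}}_{\O_X}$, $\mathbb{D}$, $f_+$, $f_!$, $f^!$, $f^+$ are defined on the unbounded derived categories.
\end{thm}
\begin{proof}
See section 5.
\end{proof}

\begin{thm}\label{B}
Coadmissible $\w{\D}_X$-modules embed into this abelian category by an exact, fully faithful functor. On coordinate charts, it identifies the coadmissible tensor product $\w{\otimes}$ with $\widetilde{\otimes}$.
\end{thm}
\begin{proof}
Combine Proposition \ref{embedding} and Corollary \ref{basechange}.
\end{proof}

\begin{thm}\label{Main}
Let $f:X\to Y$ be a morphism of smooth rigid analytic $K$-varieties.
\begin{enumerate}[(i)]
\item $\rD_\C(\w{\D}_X)$ is a triangulated subcategory of $\rD(\w{\D}_X)$. Its bounded objects are exactly the bounded complexes with coadmissible cohomology.
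\item If $f$ is a closed embedding, then $f_+$ and $f^!$ are quasi-inverse equivalences between $\rD_\C(\w{\D}_X)$ and the category of $\C$-complexes on $Y$ with cohomology supported on $X$.
\item If $f$ is smooth, then $f^!$ preserves $\C$-complexes.
\item If $f$ is proper, for example projective, then $f_+$ preserves $\C$-complexes.
\item $\mathbb{D}$ preserves $\C$-complexes, and $\mathbb{D}^2\cong\mathrm{id}$ on them.
\end{enumerate}
\end{thm}
\begin{proof}
(i) is Corollary \ref{triangulated}. Parts (ii)--(v) are Theorems \ref{Kashiwara}, \ref{smooth}, \ref{proper} and \ref{duality}.
\end{proof}

In \cite{SixOp}, parts (iv) and (v) assume that $K$ is discretely valued, and (iv) assumes that $f$ is projective. Bode expected that these restrictions could be removed.

The idea of the proof is the following. On a chart, write $D=\varprojlim D_n$ for the sections of $\w{\D}$. Passing from $D$ to $D_n$ only changes a convergence condition in the \emph{commuting} variables $\partial_1,\dots,\partial_d$. Division of power series by $\xi-\eta$ therefore gives a finite Koszul complex computing $D_n\Lt_D-$. The same complex shows that $D$ and $D_n$ are perfect bimodules over themselves. It follows that $D_n$ has finite global dimension, and that the relevant derived tensor products commute with the limit over $n$. A $\C$-complex is then a compatible system of perfect complexes, and we can compute with these directly.

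We add some remarks on earlier work.
\begin{enumerate}[(i)]
\item The proof in \cite{SixOp} rests on a theory of relatively nuclear modules, pseudo-nuclear spaces and pre-nuclear systems \cite[section 5]{SixOp}. Here Lemmas \ref{tensor} and \ref{ML} take its place. That proof also invokes the abelian Kashiwara equivalence \cite{DcapTwo,Induction} for (ii), flat formal models for (iii), the proper mapping theorem \cite{Bodeproper} for (iv), and the Auslander--Gorenstein theorem \cite{DcapThree} for (v). We need none of these. From the theory of $\w{\D}$-modules we use only the foundational facts in Proposition \ref{classical}.
\item Bode later proved that the $D_n$ are locally Auslander regular for every $K$ \cite{Auslander}, using almost mathematics and tubular neighbourhoods, and applied this to the operations. Pe\~na has also bounded their global dimension (see the introduction of \cite{Auslander}). Soor \cite{Soor} works with complexes with Fr\'echet cohomology and describes $\rD_\C$ as a limit of $\infty$-categories over the $D_n$. Thus the statements of Corollary \ref{Koszulcor}.(iii) and Proposition \ref{ringC} are essentially known.
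\item Several of our techniques are borrowed. Koszul resolutions were used to study localizations of topological algebras by Taylor \cite{Taylor}, and in the nonarchimedean case by Schmidt \cite{Schmidt}. The use of $\aleph_1$-filtered colimits in Lemma \ref{tensor} is from \cite[section 5]{BK}. Testing inverse limits on bounded families goes back to Palamodov \cite{Palamodov}. The projector in Lemma \ref{projector} is the classical one for the Weyl algebra. Subsection 7.3 adapts the compactness method of Cartan--Serre and Kiehl \cite{Kiehl}; see \cite{CS} for a derived form of it.
\end{enumerate}

\subsection*{Structure of the paper}
Sections 2 and 3 contain the algebraic and analytic background. In section 4, we construct the Koszul resolution and study $\C$-complexes over the ring $D$. Section 5 defines the six operations, and section 6 passes from rings to sheaves. In section 7, we prove Theorem \ref{Main}.(ii)--(v).

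\subsection*{Conventions and notation}
Fix $\pi\in K$ with $0<|\pi|<1$. As in \cite{SixOp}, varieties are quasi-separated and quasi-paracompact, smooth varieties are equidimensional, and size issues are handled by a choice of universe. Statements about left modules are also used for right modules. The index $n$ is always large enough for the objects in question to be defined.

\section{Algebraic background: Coadmissible modules on charts}

A finitely generated module over a Noetherian Banach algebra has a canonical Banach topology. Its submodules are closed, and linear maps between such modules are continuous \cite[Proposition 2.1]{ST}.

A \textbf{chart} is a smooth affinoid $X=\Sp A$ with functions $x_1,\dots,x_d$ whose differentials form a basis of $\Omega^1_X$. Let $\partial_1,\dots,\partial_d$ be the dual vector fields. Every smooth variety has an admissible covering by charts, and affinoid subdomains of charts are charts. Put
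\begin{align*}
T_n&=K\langle\pi^n\xi_1,\dots,\pi^n\xi_d\rangle, & T=T_\infty&=K\{\xi\}=\varprojlim T_n,\\
D_n&=\Big\{\sum a_\alpha\partial^\alpha:\ a_\alpha\in A,\ \pi^{-n|\alpha|}a_\alpha\to0\Big\}, & D=D_\infty&=\w{\D}_X(X)=\varprojlim D_n.
\end{align*}
Coefficients can be written on either side, so that $\xi_i\mapsto\partial_i$ and multiplication give
\begin{equation}\label{PBW}
A\hot T_n\cong D_n\cong T_n\hot A\qquad(n\leq\infty).
\end{equation}
We write $D_n(U)$ and $D(U)$ for the algebras of a subdomain $U$. If $A$ and the $\partial_i$ act boundedly on a Banach space and satisfy the usual relations, then the action extends uniquely to $D_m$ as soon as $\|\partial_i\|\leq|\pi|^{-m}$ for all $i$.

An inverse system $(M_n)$ of finitely generated $D_n$-modules is a \textbf{coherent tower} if $D_n\otimes_{D_{n+1}}M_{n+1}\cong M_n$ for all $n$. The \textbf{coadmissible} $D$-modules are the Fr\'echet modules $M=\varprojlim M_n$ obtained from coherent towers. In the next statement, tensor products and flatness are algebraic.

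\begin{prop}[{\cite[section 3]{ST}, \cite[sections 3--8]{DcapOne}, and \cite[sections 3, 4]{Ardakov} for general $K$}]\label{classical}
\leavevmode
\begin{enumerate}[(i)]
\item $D_n$ is Noetherian, and it is flat over $D_{n+1}$ and over $D$ on both sides. Coadmissible modules form an abelian category in which all maps are continuous, and $M_n=D_n\otimes_DM$.
\item There are sites $X_n$ of `accessible' affinoid subdomains, and any finite affinoid covering of a subdomain belongs to $X_n$ for large $n$. For $U\in X_n$, the map $D_n\to D_n(U)$ is flat on both sides, and the $D_n(U)$ form a sheaf $\D_n$. The coherent $\D_n$-modules are the sheaves $U\mapsto D_n(U)\otimes_{D_n}M_n$ with $M_n$ finitely generated. Their augmented \v{C}ech complexes are exact.
\item Coadmissibility of $\w{\D}_X$-modules is a local property. Sending $M$ to the sheaf $U\mapsto\varprojlim D_n(U)\otimes_{D_n}M_n$ is an exact equivalence from coadmissible $D$-modules to coadmissible $\w{\D}_X$-modules.
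\end{enumerate}
\end{prop}

\section{Analytic background: Fr\'echet spaces in the left heart}

\subsection{Tensor products}
Let $\V=LH(\Bc)$. We recall its formal properties; see \cite[sections 1.2, 1.5, 2.1]{Schneiders} and \cite[section 5]{PS}. It is a Grothendieck abelian category, and $\Bc$ is a full subcategory closed under limits, direct sums and subobjects. For $V\in\Bc$ and a set $S$,
\[
\Hom(c_0(S),V)=\ell^\infty(S,V)
\]
is the space of bounded families in $V$. The $c_0(S)$ are projective generators of $\V$, and $\Hom(c_0(S),-)$ commutes with filtered colimits. The completed tensor product of these generators extends to a closed symmetric monoidal structure on $\V$. From now on it is denoted by $\otimes$; this is the $\widetilde{\otimes}_K$ of \cite{SixOp}.

Testing against the generators shows that products in $\V$ are exact, that exact sequences of Banach spaces are exact in $\V$, and that any $V\in\Bc$ is the filtered colimit of the Banach spaces $V_B$ spanned by its complete bounded absolutely convex subsets $B$. Fr\'echet spaces, with their usual bounded sets, form a full subcategory of $\Bc$ closed under countable limits.

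\begin{lem}\label{tensor}
Let $F$ be a Fr\'echet space.
\begin{enumerate}[(i)]
\item $F\otimes-$ is exact on $\V$.
\item $F\otimes-$ commutes with countable products of Banach spaces.
\item $F\otimes F'=F\hot F'$ for every Fr\'echet space $F'$.
\end{enumerate}
\end{lem}
\begin{proof}
On nonarchimedean Banach spaces, $V\hot-$ preserves kernels and strict morphisms \cite[Lemma 2.2.9]{KL}. So it preserves injections and exact sequences. Taking presentations by generators, we get $V\otimes W=V\hot W$ for Banach spaces $V$, $W$.

(i) By passing to a filtered colimit, we may assume that $F$ is Banach. Every object of $\V$ is the cokernel of an injection $W\to W'$ in $\Bc$ with $W'$ projective. This map is a filtered colimit of injections of Banach spaces, so $F\otimes W\to F\otimes W'$ is a monomorphism. Thus the first left derived functor of $F\otimes-$ vanishes.

(ii) Let $W=\prod_{j\geq1}W_j$. The map $c_0(S)\otimes W=\varinjlim_Bc_0(S,W_B)\to\prod c_0(S,W_j)$ is a bounded injection. It is an isomorphism, because the box $\prod\{\|f_j\|\leq r_j\}$ lies in the image of the unit ball of $c_0(S,W_B)$ for $B=\prod\{\|w_j\|\leq jr_j\}$. Since products are exact, a presentation now gives the claim for $F$ Banach. In a Fr\'echet space, countably many bounded sets are always absorbed by a single one. So $F=\varinjlim F_B$ is an $\aleph_1$-filtered colimit, and such colimits commute with countable products.

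(iii) By (i) and (ii), $F\otimes-$ and $-\otimes F'$ commute with countable limits of Banach spaces. Write $F$ and $F'$ as such limits.
\end{proof}

In particular, Fr\'echet algebras and modules are algebras and modules in $\V$. For a Fr\'echet algebra $B$, let $\rD(B)$ be the derived category of $B$-modules in $\V$. An object is \textbf{perfect} if it is isomorphic to a bounded complex of direct summands of finite free modules. These modules are projective objects, so perfect complexes are closed under cones. If $B$ is Noetherian Banach, a resolution by finite free modules remains exact in $\V$. Hence, for $M$ finitely generated and $N$ Banach, $N\Lt_BM$ is the usual complex computing the algebraic Tor groups.

\subsection{Mittag-Leffler for bounded families}
For an inverse system of complexes $(C_n)$, let $\holim C_n$ be the fibre of $1-\mathrm{shift}$ on $\prod C_n$. We call a system $(V_n)$ in $\V$ \textbf{acyclic} if $\varprojlim V_n\cong\holim V_n$. If all the systems $(\rH^i(C_n))_n$ are acyclic, then $\rH^i(\holim C_n)=\varprojlim\rH^i(C_n)$, since products are exact.

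\begin{lem}\label{ML}
Coherent towers are acyclic. So is $(W\otimes T_n)_n$ for any Banach space $W$.
\end{lem}
\begin{proof}
Call the system $(V_n)$ and its limit $V$. Choose norms for which the transition maps are contracting. We first note that, given $v\in\ell^\infty(S,V_n)$ and $\epsilon>0$, there is $u\in\ell^\infty(S,V)$ with $\|v-u\|\leq\epsilon$ in $\ell^\infty(S,V_{n-1})$. For $W\otimes T_n$, truncate all series in degree $N$. The truncations are bounded in $V$, and the error in $V_{n-1}$ is $O(|\pi|^N)$. For a coherent tower, choose finitely many elements of $V$ that generate $V_n$. By the open mapping theorem, $v$ is a combination of these with bounded coefficients in $D_n$, and we truncate the coefficients.

Now let $v_n\in\ell^\infty(S,V_n)$ be given for $n\geq0$. Put $u_0=0$, and for $n\geq 1$ choose $u_n$ as above with $\epsilon=1/n$. Then
\[
w_k=\sum_{n\geq k}(v_n-u_n)-\sum_{n<k}u_n
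\]
converges in $\ell^\infty(S,V_k)$, and $w_k-w_{k+1}=v_k$. So $1-\mathrm{shift}$ is an epimorphism.
\end{proof}

\subsection{Sheaves}
Sheafification and exactness of $\V$-valued sheaves are computed by applying the functors $\Hom(c_0(S),-)$. Modules over a sheaf of algebras $\mathcal{R}$ therefore form an abelian category with exact filtered colimits. It is generated by the extensions by zero of the modules $c_0(S)\otimes\mathcal{R}|_U$, and these are flat by Lemma \ref{tensor}. So it is a Grothendieck category with enough flat objects. We obtain $\Lt$, $\RsHom$, $f^{-1}$ and $\mathrm{R}f_*$ on unbounded complexes, with their usual adjunctions \cite[chapter 14]{KS}.

Call a presheaf on the affinoid subdomains of an affinoid $U$ \textbf{\v{C}ech exact} if its augmented \v{C}ech complexes for finite affinoid coverings are exact. It then defines a sheaf without higher cohomology on affinoids \cite[Tag 03F9]{Stacks}. Injective modules are \v{C}ech exact, and $\Hom(c_0(S),-)$ preserves this property, so it commutes with cohomology. Abelian sheaves on $U$ have no cohomology above degree $\dim U$ \cite[Proposition 2.5.8]{dJvdP}, and hence neither do $\V$-valued sheaves. Consequently $\RG(U,-)$ can be computed by unbounded complexes of \v{C}ech exact sheaves \cite[Tag 07K7]{Stacks}, and
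\begin{equation}\label{degenerate}
\rH^i\RG(U,\F)=\rH^i(\F)(U)\quad\text{if all $\rH^j(\F)$ have no higher cohomology on $U$.}
\end{equation}

\begin{lem}\label{projection}
Let $B$ be a Fr\'echet algebra, $N\in\rD(B^{\mathrm{op}})$, and $\F$ a complex of sheaves of $B$-modules on an affinoid $U$. Then $N\Lt_B\RG(U,\F)\cong\RG(U,N\Lt_B\F)$.
\end{lem}
\begin{proof}
Represent $\F$ by a complex of injectives, and $N$ by a K-flat complex whose terms are direct sums of modules $c_0(S)\otimes B$. \v{C}ech exactness is preserved by $c_0(S)\otimes-$ and by direct sums, both taken sectionwise. So the sectionwise tensor product is a complex of \v{C}ech exact sheaves, and its sections compute both sides.
\end{proof}

\section{Bornological modules over the ring of a chart}

\subsection{The Koszul resolution}
Let $X=\Sp A$ be a chart.

\begin{prop}\label{Koszul}
Let $n\leq m\leq\infty$. The formulae
\[
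\delta_i(P\otimes Q)=P\partial_i\otimes Q-P\otimes\partial_iQ\qquad(1\leq i\leq d)
\]
define commuting bimodule endomorphisms of $D_n\otimes_AD_m$. Their Koszul complex resolves $D_n$ via multiplication.
\end{prop}
\begin{proof}
The $\delta_i$ are well defined because $[\partial_i,A]\subseteq A$. By \eqref{PBW}, $D_n\otimes_AD_m=T_n\otimes T_m\otimes A$. Write $\xi$ and $\eta$ for the two sets of variables. Then $\delta_i$ is multiplication by $\xi_i-\eta_i$, and the map to $D_n=T_n\otimes A$ sets $\eta=\xi$. In one variable, the sequence
\[
0\to T_n\otimes T_m\xrightarrow{\ \xi-\eta\ }T_n\otimes T_m\to T_n\to0
\]
is split by $g\mapsto(g(\xi,\eta)-g(\xi,\xi))/(\xi-\eta)$. This map is continuous, as it sends $\xi^a\eta^b$ to $-\sum_{i+j=b-1}\xi^{a+i}\eta^j$ and $n\leq m$. Now take the tensor product of $A$ with $d$ copies of this split resolution.
\end{proof}

\begin{cor}\label{Koszulcor}
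\leavevmode
\begin{enumerate}[(i)]
\item $D_n$ has flat dimension at most $d$ over $D$, and $D_n\Lt_DM\cong D_n\Lt_{D_m}M$ for $M\in\rD(D_m)$ and $m\geq n$.
\item For $n\leq\infty$, the bimodule $D_n$ is perfect over $D_n\otimes D_n^{\mathrm{op}}$.
\item For $n<\infty$, the ring $D_n$ has finite global dimension. Thus an object of $\rD(D_n)$ is perfect if and only if it is bounded and its cohomology consists of finitely generated Banach modules.
\end{enumerate}
\end{cor}
\begin{proof}
(i) The right $D_m$-module $D_n\otimes_AD_m=T_n\otimes D_m$ is flat. So for all $n\leq m\leq\infty$, $D_n\Lt_{D_m}M$ is the Koszul complex of the operators $\xi_i-\partial_i$ on $T_n\otimes M$. This does not involve $m$.

(ii) The affinoid algebra $A\otimes A$ is regular, so $A$ has a finite resolution by finitely generated projective $A\otimes A$-modules. The functor $Q\mapsto D_n\otimes_AQ\otimes_AD_n=T_n\otimes Q\otimes T_n$ is exact and sends $A\otimes A$ to $D_n\otimes D_n$. Hence $D_n\otimes_AD_n$ is a perfect bimodule. Apply Proposition \ref{Koszul} with $m=n$.

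(iii) Let $Q^\bullet\to D_n$ be a finite resolution by summands of finite free bimodules. For a Fr\'echet right module $N$, the complex $N\otimes_{D_n}Q^\bullet$ is a flat resolution of $N$ by Lemma \ref{tensor}.(i). Therefore
\begin{equation}\label{finitetensor}
N\Lt_{D_n}M=N\otimes_{D_n}Q^\bullet\otimes_{D_n}M\qquad(n\leq\infty).
\end{equation}
For $n<\infty$, this bounds the algebraic Tor groups of finitely generated modules by the length of $Q^\bullet$. As $D_n$ is Noetherian, its global dimension is finite.
\end{proof}

\begin{lem}\label{limit}
Let $M\in\rD(D)$ have Fr\'echet spaces as its cohomology objects. Let $(P_n)$ be an acyclic system of Banach right $D$-modules, with limit $P$. Then
\[
P\Lt_DM\cong\holim(P_n\Lt_DM).
\]
\end{lem}
\begin{proof}
It suffices to show that $-\Lt_DM$ commutes with the product $\prod P_n$. By \eqref{finitetensor}, on Fr\'echet modules this functor is built from $-\otimes M$ by finitely many cones and direct summands. For $-\otimes M$, Lemma \ref{tensor} gives
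\[
\rH^i\Big(\big(\textstyle\prod P_n\big)\otimes M\Big)=\big(\prod P_n\big)\otimes\rH^i(M)=\prod\big(P_n\otimes\rH^i(M)\big)=\rH^i\Big(\prod(P_n\otimes M)\Big).\qedhere
\]
\end{proof}

\begin{cor}\label{level}
If $M=\varprojlim M_n$ is coadmissible, then $D_n\Lt_DM\cong M_n$.
\end{cor}
\begin{proof}
Use Lemma \ref{ML} and Lemma \ref{limit} with sides exchanged, and then Corollary \ref{Koszulcor}.(i):
\[
D_n\Lt_DM=\holim_{m\geq n}(D_n\Lt_DM_m)=\holim_{m\geq n}(D_n\Lt_{D_m}M_m).
\]
By Proposition \ref{classical}.(i), the last system is constant with value $M_n$.
\end{proof}

\subsection{$\C$-complexes over $D$}
In view of Corollary \ref{level}, we may write $M_n=D_n\Lt_DM$ for every $M\in\rD(D)$.

\begin{defn}
We call $M\in\rD(D)$ a \textbf{$\C$-complex over $D$} if every $M_n$ is perfect and $M\to\holim M_n$ is an isomorphism.
\end{defn}
Both conditions are stable under shifts and cones.

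\begin{prop}\label{ringC}
The following are equivalent for $M\in\rD(D)$.
\begin{enumerate}[(a)]
\item $M$ is a $\C$-complex.
\item $M\cong\holim C_n$ for a system of perfect complexes $C_n$ over $D_n$ such that $D_n\Lt_{D_{n+1}}C_{n+1}\cong C_n$.
\item Every $\rH^i(M)$ is coadmissible, and for each $n$ we have $\rH^i(M)_n=0$ for almost all $i$.
\end{enumerate}
In this case $\rH^i(M_n)=\rH^i(M)_n$, and in (b) the maps $M_n\to C_n$ are isomorphisms.
\end{prop}
\begin{proof}
Clearly (a) implies (b). Assume (b). By flatness, each $(\rH^i(C_n))_n$ is a coherent tower. By Lemma \ref{ML}, $\rH^i(M)$ is its limit. So $\rH^i(M)$ is coadmissible with $\rH^i(M)_n=\rH^i(C_n)$, which gives (c).

Assume (c). Corollary \ref{level} and finite flat dimension give $\rH^i(M_n)=\rH^i(M)_n$. Hence $M_n$ is perfect by Corollary \ref{Koszulcor}.(iii), and $M\cong\holim M_n$ by Lemma \ref{limit} with $P_n=D_n$. The two formulae for $\rH^i(M)_n$ also prove the last assertion.
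\end{proof}

Let $E=\varprojlim E_n$ be the algebra of another chart. An $(E,D)$-bimodule $P$ is \textbf{$E$-coadmissible} if it is coadmissible over $E$ and $D$ acts continuously on each $P_n$. For a coadmissible $D$-module $M$, the module $P\w{\otimes}_DM$ is the limit of the algebraic tensor products of the $P_n$ with $M$ over $D$ \cite[section 7.3]{DcapOne}.

\begin{cor}\label{basechange}
Let $P$ be $E$-coadmissible and let $M$ be a $\C$-complex over $D$. Then $P\Lt_DM$ is a $\C$-complex over $E$, with $n$th level $P_n\Lt_DM$. If $M$ is a coadmissible module, then $P\otimes_DM=P\w{\otimes}_DM$.
\end{cor}
\begin{proof}
The action of $D$ on $P_n$ extends to some $D_m$. So $P_n\Lt_DM=P_n\Lt_{D_m}M_m$, and this is perfect over $E_n$ because $P_n$ and $M_m$ are perfect. Apply Lemma \ref{limit} and Proposition \ref{ringC}.(b). Taking $\rH^0$ gives the second claim.
\end{proof}

\section{The six operations}

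The definitions in this section are those of \cite[section 7]{SixOp}. On a chart, $U\mapsto D(U)=\O(U)\otimes T$ is \v{C}ech exact, by Tate's acyclicity theorem and Lemma \ref{tensor}. Thus the Fr\'echet algebras $D(U)$ define a $\V$-valued sheaf of algebras $\w{\D}_X$ on any smooth $X$, and it is flat over $\O_X$. Subsection 3.3 now gives the first assertion of Theorem \ref{A}.

Let $\Omega_X$ be the canonical bundle. On a chart, the usual isomorphism between $\D_X^{\mathrm{op}}$ and $\Omega_X\otimes_\O\D_X\otimes_\O\Omega_X^{-1}$ is the transposition $a\partial^\alpha\mapsto(-\partial)^\alpha a$. By \eqref{PBW}, it extends to each $D_n$, and so to $\w{\D}_X$. Hence $\Omega_X\otimes_\O-$ is an equivalence from left to right modules, called \textbf{side-changing}. Being locally given by transposition, it respects coadmissibility and the passage to $D_n$.

For $f:X\to Y$, put $\w{\D}_{X\to Y}=\O_X\otimes_{f^{-1}\O_Y}f^{-1}\w{\D}_Y$. Suppose that $Y$ is a chart with coordinates $y_j$, and let $T$ refer to $Y$. Then $\w{\D}_{X\to Y}=\O_X\otimes T$ is \v{C}ech exact. Its sections on an affinoid $W\subseteq X$ are
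\begin{equation}\label{transfer}
P(W)=\varprojlim P_n(W),\qquad P_n(W)=\O(W)\otimes_{\O(Y)}D_n(Y)=\O(W)\otimes T_n.
\end{equation}
A vector field $\partial$ on $W$ acts on $P_n(W)$ by the chain rule, that is, by the bounded operator $\partial\otimes1+\sum_j\partial(y_j)\otimes\xi_j$. If $W$ is a chart, the action of finite order operators therefore extends continuously to $D(W)$. These extensions are unique, so they glue and make $\w{\D}_{X\to Y}$ a $(\w{\D}_X,f^{-1}\w{\D}_Y)$-bimodule. We set
\begin{align*}
f^!\M&=\w{\D}_{X\to Y}\Lt_{f^{-1}\w{\D}_Y}f^{-1}\M\,[\dim X-\dim Y],\\
f_+\M&=\mathrm{R}f_*(\M\Lt_{\w{\D}_X}\w{\D}_{X\to Y})\qquad\text{(for right modules)},\\
\mathbb{D}\M&=\RsHom_{\w{\D}_X}(\M,\w{\D}_X)\otimes_{\O_X}\Omega_X^{-1}[\dim X],
\end{align*}
and define the versions for the other side by side-changing. Further, $f_!=\mathbb{D}f_+\mathbb{D}$ and $f^+=\mathbb{D}f^!\mathbb{D}$. The transfer module of the diagonal is $\w{\D}_X\otimes_{\O_X}\w{\D}_X$, so that
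\[
\M\Lt_{\O_X}\N=\w{\D}_{X\to X\times X}\Lt_{\w{\D}_X\otimes\w{\D}_X}(\M\Lt\N)
\]
carries the Leibniz action of $\w{\D}_X$. This proves Theorem \ref{A}.

\section{$\C$-complexes}

\subsection{Localization}
Let $X=\Sp A$ be a chart and $U$ an affinoid subdomain. By \eqref{PBW},
\begin{equation}\label{PBWU}
D_n(U)=\O(U)\Lt_AD_n=D_n\Lt_A\O(U)\qquad(n\leq\infty).
\end{equation}
The functor $\Loc M=\w{\D}_X\Lt_DM$ is left adjoint to $\RG(X,-)$. Lemma \ref{projection} gives
\begin{equation}\label{Locsections}
\RG(U,\Loc M)=D(U)\Lt_DM=\O(U)\Lt_AM.
\end{equation}
If $M$ is a $\C$-complex over $D$, then Corollary \ref{basechange} for $P=D(U)$ and Proposition \ref{classical}.(ii) yield
\begin{equation}\label{Loccohom}
\rH^i\RG(U,\Loc M)=\varprojlim D_n(U)\otimes_{D_n}\rH^i(M)_n.
\end{equation}

\begin{prop}\label{embedding}
Let $X$ be any smooth variety. Giving sections on charts their Fr\'echet topology defines an exact, fully faithful functor from coadmissible $\w{\D}_X$-modules to $\V$-valued $\w{\D}_X$-modules. The resulting sheaves have no higher cohomology on charts.
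\end{prop}
\begin{proof}
Let $\M$ be coadmissible on a chart, with global sections $M$. By \eqref{Loccohom}, $\RG(U,\Loc M)$ is the Fr\'echet module $\M(U)$ placed in degree $0$. This gives the sheaf property and the vanishing. The functor is fully faithful because linear maps of coadmissible modules are continuous. A short exact sequence of coadmissible modules is the limit of short exact sequences of Banach modules, so it is exact in $\V$ by Lemma \ref{ML}.
\end{proof}

\subsection{Definition and characterization}
Let $X$ be a chart again and $\M\in\rD(\w{\D}_X)$. The restriction of $\M$ to $X_n$ is $\mathrm{R}\nu_*\M$, where $\nu:X\to X_n$ is the morphism of sites. Put $\M_n=\D_n\Lt_{\nu_*\w{\D}_X}\mathrm{R}\nu_*\M$. Limits over $n$ of sheaves on the $X_n$ are formed on each affinoid subdomain.

\begin{defn}[{\cite[section 8.1]{SixOp}}]\label{defC}
We call $\M$ a \textbf{$\C$-complex} if each $\M_n$ is bounded with coherent cohomology and $\rH^i(\M)\to\varprojlim\rH^i(\M_n)$ is an isomorphism for all $i$. On a general smooth variety, we require this on the members of some admissible covering by charts.
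\end{defn}

\begin{thm}\label{sheafC}
On a chart, the following are equivalent.
\begin{enumerate}[(a)]
\item $\M$ is a $\C$-complex.
\item Every $\rH^i(\M)$ is coadmissible, and for each $n$ we have $(\rH^i(\M)(X))_n=0$ for almost all $i$.
\item $M=\RG(X,\M)$ is a $\C$-complex over $D$, and $\Loc M\to\M$ is an isomorphism.
\end{enumerate}
\end{thm}
\begin{proof}
By \eqref{PBWU}, $D_n(U)=D_n\Lt_DD(U)$. So $\M_n=D_n\Lt_D\mathrm{R}\nu_*\M$, which is $\mathrm{R}\nu_*(D_n\Lt_D\M)$ by Lemma \ref{projection}. Hence, for any $\M$ and any $U\in X_n$,
\begin{equation}\label{Mn}
\RG(U,\M_n)=D_n\Lt_D\RG(U,\M)=D_n(U)\Lt_{D(U)}\RG(U,\M).
\end{equation}

Assume (a). By \eqref{Mn} and Proposition \ref{classical}.(ii), $M_n$ is bounded with finitely generated cohomology, and $\rH^i(\M_n)$ is the coherent module attached to $\rH^i(M_n)$. By flatness, the $\rH^i(M_n)$ form a coherent tower. So $\rH^i(\M)$ is the coadmissible module attached to this tower, and (b) holds.

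Assume (b). By Proposition \ref{embedding} and \eqref{degenerate}, $\rH^i(M)=\rH^i(\M)(X)$. So $M$ is a $\C$-complex by Proposition \ref{ringC}, and $\Loc M\cong\M$ by \eqref{Loccohom}.

Assume (c). Then $\RG(U,\M_n)=D_n(U)\Lt_{D_n}M_n$ by \eqref{Mn} and \eqref{Locsections}. So $\M_n$ is bounded with coherent cohomology, and the limit condition is \eqref{Loccohom}.
\end{proof}

Condition (b) does not depend on the coordinates, since any two systems of Banach algebras defining $D$ are cofinal in each other. It passes to subdomains. It can be checked on a finite affinoid covering $(U_a)$, because $N\to\prod D_n(U_a)\otimes_{D_n}N$ is injective for finitely generated $N$ and large $n$. Hence a $\C$-complex on a smooth variety restricts to a $\C$-complex on every chart.

\begin{cor}\label{triangulated}
For any smooth $X$, the subcategory $\rD_\C(\w{\D}_X)$ is triangulated. A bounded complex belongs to it if and only if its cohomology is coadmissible.
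\end{cor}
\begin{proof}
Condition (c) is stable under shifts and cones. The second claim follows from (b).
\end{proof}

\begin{rmk}
In \cite{SixOp}, Definition \ref{defC} is also made for the sheaves $\D_n$ of an arbitrary smooth Lie lattice on an affinoid. This gives the same class. Indeed, \eqref{PBWU} still holds by the Poincar\'e--Birkhoff--Witt theorem, so the proofs of \eqref{Mn} and of (a)$\Rightarrow$(b) are unchanged. Conversely, assume (b). Let $U\in X_n$ be a chart with coordinate algebras $E=\varprojlim E_m$, and put $N=\RG(U,\M)$. The map $E\to\D_n(U)$ factors through some $E_m$, so $\RG(U,\M_n)=\D_n(U)\Lt_{E_m}N_m$. Both $E_m$ and $\D_n(U)$ are algebraically flat over $E$. Hence the cohomology of this complex is the algebraic base change of $\rH^i(\M)(U)$ to $\D_n(U)$. For large $n$ such charts cover $X$, and (a) follows. Smaller $n$ are obtained by flat base change.
\end{rmk}

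\section{Properties of $\C$-complexes}

By Theorem \ref{sheafC} and \eqref{Locsections}, the $\C$-complexes on a chart are the objects $\Loc M$ with $M$ a $\C$-complex over $D$. For a morphism of charts $f:X\to Y$, \eqref{transfer} and \eqref{Locsections} give $\w{\D}_{X\to Y}=\Loc P(X)$. So for every $M\in\rD(D(Y))$,
\begin{equation}\label{pullback}
f^!\Loc M=\Loc\big(P(X)\Lt_{D(Y)}M\big)[\dim X-\dim Y].
\end{equation}

\subsection{Kashiwara's equivalence}
Let $i:X\to Y$ be a closed embedding of smooth varieties, of codimension $c$. We use right modules. We can cover $Y$ by charts which miss $X$ and by \textbf{adapted} charts, whose coordinates $(x,y)$ satisfy $X=\{y_1=\dots=y_c=0\}$. On an adapted chart, let $\theta_j=\partial/\partial y_j$, $D=D(Y)$ and $E=D(X)$. The sections of $\cP=\w{\D}_{X\to Y}$ form the $D$-coadmissible bimodule
\[
P=D\Big/\sum y_jD=E\otimes K\{\theta\},\qquad\text{with}\quad P_n=E_n\otimes K\langle\pi^n\theta\rangle.
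\]
Right multiplication by $y_j$ on $P$ is differentiation with respect to $\theta_j$. For a right $D$-module $M$, let $M[y]$ be the joint kernel of the $y_j$.

\begin{lem}\label{projector}
Let $\M$ be a coadmissible module on an adapted chart $Y$, supported on $X$, and let $M=\M(Y)$. Then the multiplication map $M[y]\otimes_EP=M[y]\hot K\{\theta\}\to M$ is an isomorphism.
\end{lem}
\begin{proof}
Let $k\geq0$ and $Y_k=\{|y_j|\leq|\pi|^k\text{ for all }j\}$. Since $\M$ vanishes on each $\{|y_j|\geq|\pi|^k\}$, the sheaf axiom gives $M\cong\M(Y_k)$. The functions $\pi^{-k|\alpha|}y^\alpha$ are bounded in $\O(Y_k)$, so they act equicontinuously on $M$. This holds for every $k$. On the other hand, $|1/\alpha!|$ and the norm of $\theta^\alpha$ on a fixed $M_n$ grow at most exponentially in $|\alpha|$. Therefore the series
\[
e(m)=\sum_\alpha\frac{(-1)^{|\alpha|}}{\alpha!}\,my^\alpha\theta^\alpha,\qquad
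s(m)=\sum_\beta\frac{e(my^\beta)}{\beta!}\otimes\theta^\beta
\]
define continuous maps $e:M\to M$ and $s:M\to M\hot K\{\theta\}$.

The relations $[\theta_j,y_l]=\delta_{jl}$ give $e(m)y_j=0$ and $e(m\theta_j)=0$, by telescoping. So $s$ takes values in $M[y]\hot K\{\theta\}$. For $u\in M[y]$, we have $e(u)=u$, and $u\theta^\gamma y^\beta$ equals $\frac{\gamma!}{(\gamma-\beta)!}u\theta^{\gamma-\beta}$ if $\beta\leq\gamma$ and $0$ otherwise. Hence $s(u\theta^\gamma)=u\otimes\theta^\gamma$. Finally,
\[
\sum_\beta\frac{e(my^\beta)\theta^\beta}{\beta!}=\sum_\gamma\Big(\sum_{\alpha+\beta=\gamma}\frac{(-1)^{|\alpha|}}{\alpha!\,\beta!}\Big)my^\gamma\theta^\gamma=m.
\]
Thus $s$ is inverse to multiplication.
\end{proof}

\begin{thm}\label{Kashiwara}
The functors $i_+$ and $i^!$ are quasi-inverse equivalences between $\C$-complexes on $X$ and $\C$-complexes on $Y$ with cohomology supported on $X$.
\end{thm}
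\begin{proof}
\emph{The adjunction.} On an adapted chart, the Koszul complex of $y$ resolves $\cP$ by finite free $i^{-1}\w{\D}_Y$-modules. The canonical isomorphism
\[
\RsHom_{i^{-1}\O_Y}(\O_X,i^{-1}\O_Y)\cong i^{-1}\Omega_Y^{-1}\otimes_{i^{-1}\O_Y}\Omega_X[-c]
\]
identifies the dual of $\cP$ with the side-changed transfer bimodule placed in degree $c$. It respects the actions: on an adapted chart, both sides are $D/\sum Dy_j$, with $E$ acting by right multiplication. As in \cite[Proposition 1.5.14]{Hotta}, it follows that
\[
i^!\M=\RsHom_{i^{-1}\w{\D}_Y}(\cP,i^{-1}\M).
\]
The functor $i_*$ is exact and identifies abelian sheaves on $X$ with sheaves on $Y$ supported on $X$ \cite[Appendix A]{DcapTwo}. Testing against the $c_0(S)$ gives the same for $\V$-valued sheaves. By tensor-hom adjunction, $i_+$ is thus left adjoint to $i^!$, as functors between complexes on $X$ and complexes supported on $X$. The remaining assertions are local, so let $Y$ be an adapted chart.

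\emph{The functor $i_+$.} The complex $i^!i_+\N$ is the tensor product of $\N$ with the de Rham complex of $K\{\theta\}$. Integration is continuous on $K\{\theta\}$, so this de Rham complex is homotopy equivalent to $K$. Hence the unit is an isomorphism. For an affinoid $V\subseteq Y$, the Koszul resolution gives $\cP(V\cap X)=P\Lt_DD(V)$. So $i_+\Loc N=\Loc(N\Lt_EP)$ by Lemma \ref{projection}, and $i_+$ preserves $\C$-complexes by Corollary \ref{basechange}.

\emph{The counit.} Let $\M=\Loc M$ be a $\C$-complex supported on $X$. By \eqref{pullback}, $i^!\M=\Loc N$, where $N=\RHom_D(P,M)$ is the Koszul complex of $y$ on $M$. By Lemma \ref{projector} and the previous paragraph, the Koszul complex of $y$ on $\rH^j(M)$ is $\rH^j(M)[y]$ placed in degree $0$. Hence $\rH^j(N)=\rH^j(M)[y]$. Since $P$ is flat over $E$, Lemma \ref{projector} now shows that $N\Lt_EP\to M$ is an isomorphism. So $i_+i^!\M\cong\M$.

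\emph{$N$ is a $\C$-complex over $E$.} Its cohomology is Fr\'echet, so $N\cong\holim N_n$ by Lemma \ref{limit}. We have $M_n=N_n\Lt_{E_n}P_n$. Writing $H=\rH^j(N_n)$, this gives
\[
\rH^j(M_n)=H\otimes_{E_n}P_n=H\otimes K\langle\pi^n\theta\rangle.
\]
Thus $H$ is a direct summand of $\rH^j(M_n)$ in $\V$. It is therefore a Banach space, and it is zero for almost all $j$. The $D_n$-submodule generated by $H$ is dense and closed, so finitely many elements of $H$ generate $\rH^j(M_n)$. The corresponding map $E_n^r\to H$ becomes surjective after tensoring with $K\langle\pi^n\theta\rangle$. Taking constant terms shows that it is surjective. So $N_n$ is perfect by Corollary \ref{Koszulcor}.(iii).
\end{proof}

\subsection{Inverse image along smooth morphisms}

\begin{thm}\label{smooth}
If $f:X\to Y$ is smooth, then $f^!$ preserves $\C$-complexes.
\end{thm}
\begin{proof}
We may assume that $Y$ is a chart with coordinates $y$, and that $X$ is a chart with coordinates $(f^*y,z)$. Then $P_n(X)=D_n(X)/\sum_jD_n(X)\,\partial/\partial z_j$. These modules form a coherent tower, so the bimodule $P(X)$ is $D(X)$-coadmissible. Apply \eqref{pullback} and Corollary \ref{basechange}.
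\end{proof}

\subsection{Direct image along proper morphisms}
Let $B$ be a Noetherian Banach algebra, and let $\mathsf{P}$ be the additive category of right $B$-modules $c_0(S)\otimes B$. A morphism in $\mathsf{P}$ is \textbf{compact} if it is a norm limit of $B$-linear maps with finitely generated image. Compact maps form an ideal; let $\overline{\mathsf{P}}$ be the quotient category. The objects of $\mathsf{P}$ are projective. So the bounded above homotopy category $K^-(\mathsf{P})$ is equivalent to a strictly full triangulated subcategory $\mathsf{K}\subseteq\rD(B^{\mathrm{op}})$, which contains all Banach modules. A morphism in $\mathsf{K}$ is \textbf{compact} if it becomes zero in $K^-(\overline{\mathsf{P}})$.

Let $J$ be a totally ordered set with a further element between any two. A \textbf{compact family} consists of objects $C(\rho)\in\mathsf{K}$ for $\rho\in J$, with compatible compact morphisms $C(\rho')\to C(\rho)$ for $\rho<\rho'$.

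\begin{lem}\label{compact}
\leavevmode
\begin{enumerate}[(i)]
\item Let $C'(\rho)\to C(\rho)\to C''(\rho)$ be distinguished triangles, compatible as $\rho$ varies. If $C'$ and $C''$ are compact families, then so is $C$.
\item If the identity of $C\in\mathsf{K}$ is compact, then each $\rH^i(C)$ is a finitely generated Banach $B$-module.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Choose $\rho<\sigma<\rho'$ and work in $K^-(\overline{\mathsf{P}})$. As $C''(\rho')\to C''(\sigma)$ is zero, $C(\rho')\to C(\sigma)$ lifts to $C'(\sigma)$. As $C'(\sigma)\to C'(\rho)$ is zero, so is $C(\rho')\to C(\rho)$.

(ii) Take $C\in K^-(\mathsf{P})$. There is a chain map $v=dh+hd$ such that $1-v$ is compact in each degree. So $v^i=(1-s)-r$, where $\|s\|<1$ and $\im r$ is finitely generated. Then $\ker v^i\subseteq(1-s)^{-1}(\im r)$, and $\coker v^i$ is a quotient of $\im r$. Both are finitely generated. Let $Z=\ker d^i$. The snake lemma gives an exact sequence of abstract modules
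\[
\ker(v|_{C^i/Z})\to Z/vZ\to\coker v^i,
\]
whose first term embeds in $\ker v^{i+1}$. So $Z/vZ$ is finitely generated, and so is its quotient $Z/\im d^{i-1}$. Extend $d^{i-1}$ to a surjection $C^{i-1}\oplus B^k\to Z$, which is open. The preimage of $\im d^{i-1}$ is the sum of $C^{i-1}$ and a submodule of $B^k$, so it is closed. Hence $\im d^{i-1}$ is closed, and $\rH^i(C)$ is the Banach module $Z/\im d^{i-1}$.
\end{proof}

\begin{thm}\label{proper}
If $f:X\to Y$ is proper, then $f_+$ preserves $\C$-complexes.
\end{thm}
\begin{proof}
We use right modules, and may assume that $Y=\Sp A$ is a chart with algebra $D=\varprojlim D_n$.

\emph{Step 1: coverings.} By the definition of properness \cite[section 9.6.2]{BGR}, $f$ is separated and, after shrinking $Y$, we have the following data. There are finitely many open affinoids $U_a\subseteq X$, tuples of functions $z_a$ defining surjections $A\langle t\rangle\to\O(U_a)$, and $0<\rho_0<1$, such that the sets $U_a(\rho)=\{|z_a|\leq\rho\}$ cover $X$ for all $\rho\in J=[\rho_0,1]\cap|\pi|^{\mathbb{Q}}$.

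We may assume that the $U_a$ are charts. Indeed, choose $g_1,\dots,g_s$ generating the unit ideal of $\O(U_a)$, such that on each $\{g_i\neq0\}$ some functions in $\O(U_a)$ are coordinates. Replace $U_a$ by the subdomains $\{|\pi g_j|\leq|g_i|\text{ for all }j\}$, add the $\pi g_j/g_i$ to $z_a$, and arrange that $\rho_0\geq|\pi|$.

Below, $U$ denotes an intersection of some of the $U_a$. By separatedness, $U$ is a chart, and the concatenation $z$ of the tuples involved defines a surjection $A\langle t\rangle\to\O(U)$. The set $U(\rho)=\{|z|\leq\rho\}$ is the intersection of the corresponding $U_a(\rho)$. Choose a resolution $Q^\bullet\to\O(U)$ by finite free $A\langle t\rangle$-modules. Inclusions of affinoid subdomains are flat, so we obtain resolutions
\begin{equation}\label{Q}
Q^\bullet\otimes_{A\langle t\rangle}A\langle\rho^{-1}t\rangle\to\O(U(\rho)),\qquad Q^\bullet\otimes_A\O(V)\to\O(U\cap f^{-1}V)
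\end{equation}
for $\rho\in J$ and for affinoid subdomains $V\subseteq Y$.

\emph{Step 2: reduction to one level.} Let $\M$ be a $\C$-complex on $X$, and put
\[
G(W)=\RG(W,\M\Lt_{\w{\D}_X}\w{\D}_{X\to Y})\in\rD(D^{\mathrm{op}}).
\]
Write $E=D(U)$ and $\M|_U=\Loc M$. For affinoids $W\subseteq U$, Lemma \ref{projection} and \eqref{transfer} give
\begin{equation}\label{G}
G(W)=M\Lt_EP(W),\qquad G(W)_n:=G(W)\Lt_DD_n=M\Lt_EP_n(W).
\end{equation}
By Lemmas \ref{ML} and \ref{limit}, $G(U)\cong\holim G(U)_n$. By \eqref{Q},
\[
P(U)\Lt_DD(V)=(\O(U)\Lt_A\O(V))\otimes T=P(U\cap f^{-1}V),
\]
so $G(U)\Lt_DD(V)\cong G(U\cap f^{-1}V)$. The alternating \v{C}ech complex builds $G(X)$ from the $G(U)$ by finitely many cones. Hence
\[
G(X)\cong\holim G(X)_n,\qquad G(X)\Lt_DD(V)\cong G(f^{-1}V)=\RG(V,f_+\M).
\]
Thus $f_+\M=\Loc G(X)$, and it remains to show that $G(X)_n$ is perfect. Fix $n$ and put $B=D_n$.

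\emph{Step 3: compactness.} Since $B$ is flat over $A$, tensoring \eqref{Q} with $B$ resolves $P_n(U(\rho))$ by finite sums of the module $K\langle\rho^{-1}t\rangle\otimes B$, which is isomorphic to an object of $\mathsf{P}$. For $\rho<\rho'$, the restriction map between these modules is the norm limit of its truncations in $t$. So $\rho\mapsto P_n(U(\rho))$ is a compact family.

Give $\O(U(\rho))=\O(U)\langle\rho^{-1}t\rangle/(t-z)$ the quotient norm. A vector field $\partial$ on $U$ lifts to the operator $\partial+\sum_k\partial(z_k)\,\partial/\partial t_k$, whose norm is bounded independently of $\rho\geq\rho_0$. So its norm on $P_n(U(\rho))$ is also bounded independently of $\rho$, and a single $E_m$ acts on all these modules. By \eqref{G},
\[
G(U(\rho))_n=M_m\Lt_{E_m}P_n(U(\rho)).
\]
As $M_m$ is perfect, this is a bounded complex whose terms are direct summands of finite sums of $P_n(U(\rho))$, compatibly in $\rho$. It is a compact family by Lemma \ref{compact}.(i).

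By the same lemma, the alternating \v{C}ech complexes of $G(-)_n$ for the coverings $(U_a(\rho))$ form a compact family. Each of them computes $G(X)_n$, and the transition maps induce its identity. So $G(X)_n$ is bounded and has finitely generated cohomology by Lemma \ref{compact}.(ii). It is perfect by Corollary \ref{Koszulcor}.(iii).
\end{proof}

\subsection{Duality}

\begin{thm}\label{duality}
The functor $\mathbb{D}$ preserves $\C$-complexes, and $\M\cong\mathbb{D}^2\M$ naturally for every $\C$-complex $\M$.
\end{thm}
\begin{proof}
Write $(-)^\vee$ for the derived dual over $\w{\D}_X$, $D$ or $D_n$, according to context. The shifts and side-changes in $\mathbb{D}^2$ cancel. So we must show that $\M^\vee$ is a $\C$-complex and that the evaluation map $\M\to\M^{\vee\vee}$ is an isomorphism. Both claims are local, so let $X$ be a chart and $\M=\Loc M$.

Let $U$ be an affinoid subdomain. By Lemma \ref{ML}, $D(U)=\holim D_n(U)$. Since $M_n$ is perfect, adjunction gives
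\begin{align*}
\RG(U,\M^\vee)=\RHom_D(M,D(U))&=\holim\RHom_{D_n}(M_n,D_n(U))\\
&=\holim\big((M_n)^\vee\Lt_{D_n}D_n(U)\big).
\end{align*}
Duals of perfect complexes commute with base change. So for $U=X$, Proposition \ref{ringC}.(b) shows that $M^\vee$ is a $\C$-complex with $(M^\vee)_n=(M_n)^\vee$. For general $U$, the last term is then $M^\vee\Lt_DD(U)$ by Lemma \ref{limit}. Hence $\M^\vee=\Loc(M^\vee)$ is a $\C$-complex.

Applying this twice, $M\to M^{\vee\vee}$ is a morphism of $\C$-complexes. At level $n$ it is the evaluation map of the perfect complex $M_n$, which is an isomorphism. Taking the homotopy limit over $n$ finishes the proof.
\end{proof}

\end{document}
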